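\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cKT}{\mathcal{K}_{\mathrm{Tate}}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cone}{Cone}

\title{Classifying $K$-theory torsors by inverting the shift operator}
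\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Saito's theorem that the $K$-theory of Tate vector bundles is the classifying space of the Nisnevich sheaf of $K$-theory spaces.
The ring of continuous operators on $R((t))$ is obtained from the ring of those preserving $R[[t]]$ by inverting the single element $t$.
The smaller ring has trivial $K$-theory, and the fiber term of the localization sequence is read off from a two-term complex.
Neither Saito's delooping theorem nor Drinfeld's vanishing theorem is assumed, and the proof works over every commutative ring.
\end{abstract}

\section{Introduction}

\subsection*{Background and aim}
The automorphism group of a Tate vector bundle, such as $R((t))$, has a canonical central extension.
Beilinson and Drinfeld proposed that it should be explained by algebraic $K$-theory (\cite{drinfeld}, 5.5).
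Saito \cite{saito} carried this out by proving that torsors over the sheaf of $K$-theory spaces are classified by the $K$-theory of Tate vector bundles.

The substance of his proof lies in two earlier theorems.
One is the delooping theorem of \cite{deloop}.
It is proved by verifying Schlichting's $s$-filtering conditions for two embeddings of exact categories, constructing an equivalence between the two quotient categories, and combining two localization sequences with two Eilenberg swindles.
The other is Drinfeld's theorem that $K_{-1}$ vanishes Nisnevich locally, proved by way of the Calkin category (\cite{drinfeld}, Theorem 3.7).
Hennion \cite{hennion} follows the same plan for stable $\infty$-categories.
Braunling, Groechenig and Wolfson \cite{index} give a second construction of the delooping map, which they show to be an equivalence by comparison with Saito's.

Our aim is to replace this apparatus by a computation with one ring and one element of it.

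\subsection*{Summary of the results}
Let $R$ be a commutative ring and $\cP(R)$ the category of finitely generated projective $R$-modules.
Consider diagrams $(X_{i,j})$ in $\cP(R)$, indexed by pairs of integers $i\le j$ and covariant in both indices, such that $0\to X_{i,j}\to X_{i,k}\to X_{j,k}\to 0$ is exact whenever $i\le j\le k$.
The objects $\varinjlim_j\varprojlim_i X_{i,j}$ form a full exact subcategory of the abelian category $\Ind\Pro\Mod_R$.
Its idempotent completion $\Tate(R)$ is the category of \emph{Tate vector bundles} of \cite{saito}.

We work in the $\infty$-topos of sheaves of spaces on the small Nisnevich site of $\Spec R$, and write $\KK$ for non-connective $K$-theory.

\begin{df}
For an \'etale $R$-algebra $S$ put
\[
\cK(S)=\Omega^\infty\KK(S),\qquad \cKT(S)=\Omega^\infty\KK(\Tate(S)).
\]
\end{df}

By Nisnevich descent $\cK$ is a sheaf.
It is a group object, being the loop object of $\Omega^\infty\Sigma\KK(-)$.
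This is also the group structure used in \cite{saito}, where it is transported along an equivalence of presheaves of spectra.
The following two statements are proved there for noetherian rings of finite Krull dimension.

\begin{thm}[\cite{saito}, Theorem 1.8]\label{main}
For every commutative ring $R$, the presheaf $\cKT$ is a sheaf, and there is an equivalence of pointed objects $B\cK\simeq\cKT$.
\end{thm}

\begin{cor}[\cite{saito}, Corollary 1.9 and Theorem 1.10]\label{torsors}
The space of $\cK$-torsors over $\Spec R$ is equivalent to $\Omega^\infty\KK(\Tate(R))$.
Each Tate vector bundle $M$ determines a $\cK$-torsor $\mathfrak D_M$ with an action of the sheaf $\Aut M$.
\end{cor}

Give $H=R((t))$ the $t$-adic topology, and write $H=L\oplus D$ with $L=R[[t]]$ and $D=t^{-1}R[t^{-1}]$.
The proof uses the $R$-algebras
\[
E=E_R=\{\text{continuous $R$-linear maps }H\to H\},\qquad
A=A_R=\{f\in E\mid f(L)\subset L\}.
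\]
Multiplication by $t$ is an element of $A$ that is invertible in $E$.
It is known that $\Tate(R)\simeq\cP(E)$, and the theorem comes from three facts about $A$.
\begin{enumerate}
\item[(a)] Restricted products give an Eilenberg swindle, so $\KK(A)=0$.
\item[(b)] We have $E=A[t^{-1}]$ and $\RHom_A(A/tA,A/tA)=R$, so there is a fiber sequence $\KK(R)\to\KK(A)\to\KK(E)$.
\item[(c)] Nisnevich locally, every finitely generated projective $E$-module is extended from $A$.
\end{enumerate}
Facts (a) and (b) show that $\cKT$ deloops $\cK$, and facts (a) and (c) show that it is connected.

\begin{remark}
The relation to earlier work is as follows.
\begin{enumerate}
\item The closest precedent for (b) is the description of Tate objects in a stable $\infty$-category as a Verdier quotient of a category of lattices, found in Calm\`es et al.\ (\cite{nine}, Appendix A) and Efimov \cite{efimov}.
The ring $A$ plays the role of that category.
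What we have not found in the literature is that the quotient can be realized by inverting one element of an ordinary ring.
This removes the need for pro-ind-objects in $\infty$-categories, and for comparing them with $\Tate(R)$.
\item The swindle in (a) is of the kind used by Karoubi and by Wagoner \cite{wagoner}.
Localization sequences for noncommutative rings are studied by Neeman and Ranicki \cite{nr}.
For the inversion of one element, the fiber term is described by derived endomorphisms in Antieau, Barthel and Gepner \cite{abg}.
\item Fact (c) is a form of Theorem 3.4 of \cite{drinfeld}, and the Cayley--Hamilton argument we use is Drinfeld's, from the proof of his Theorem 3.7.
We apply it to an operator on the Tate bundle itself and write down the covering, so that the Calkin category and henselizations are not needed.
\item The delooping theorem of \cite{deloop} holds for all exact categories.
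We recover the case of $\cP(R)$, which is the only one entering Theorem \ref{main}.
We do not compare the two delooping maps.
\end{enumerate}
\end{remark}

\subsection*{Organization and conventions}
Section 2 states the general theorems we use and recalls why $\Tate(R)\simeq\cP(E)$.
Section 3 contains the proofs.
Modules over noncommutative rings are right modules.
We write $\mathcal D(-)$ for the unbounded derived category of a ring and $\Perf(-)$ for its perfect complexes.

\section{Recollection on $K$-theory, $\infty$-topoi and Tate vector bundles}

We use Schlichting's $\KK$ \cite{schlichting}.
It is unchanged by idempotent completion and by exact functors inducing derived equivalences.
A direct sum of functors induces the sum of the maps on each $K_n$, $n\in\mathbb Z$.
Beyond this we need three general theorems, none of which involves Tate objects.

\begin{thm}[Localization; \cite{neeman}, Theorem 2.1, and \cite{schlichting}, Theorem 9]\label{localization}
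Let $A\to E$ be any ring homomorphism, $Q$ a perfect complex over $A$, and $\langle Q\rangle$ the thick subcategory it generates.
Suppose that restriction $\mathcal D(E)\to\mathcal D(A)$ is fully faithful, with essential image $\{N\mid\RHom_A(Q,N)=0\}$.
Then $\Perf(E)$ is the idempotent completion of $\Perf(A)/\langle Q\rangle$, and $\KK(\langle Q\rangle)\to\KK(A)\to\KK(E)$ is a fiber sequence.
\end{thm}

The Nisnevich topology is defined as in \cite{saito}.
In particular, an \'etale map $R\to R'$ is a covering if there are $a_1,\dots,a_n$ generating the unit ideal of $R$ such that, for each $i$, there is an $R$-algebra map $R'\to R[1/a_i]/(a_1,\dots,a_{i-1})$.

\begin{thm}[Descent; \cite{tt}, 10.8, and for general $R$, \cite{cmnn}, Appendix A]\label{descent}
The presheaf $S\mapsto\KK(S)$ on \'etale $R$-algebras is a Nisnevich sheaf of spectra.
\end{thm}

A sheaf of spaces $X$ is \emph{connected} if the sheafification of $S\mapsto\pi_0X(S)$ is a point.

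\begin{thm}[\cite{htt}, 7.2.2.11, and \cite{nss}, section 3]\label{topos}
In an $\infty$-topos, $\Omega$ and $B$ are inverse equivalences between pointed connected objects and group objects.
For a group object $G$, the space of $G$-torsors over $X$ is equivalent to $\operatorname{Map}(X,BG)$.
\end{thm}

We regard $H$ as a Tate vector bundle by putting $H_{i,j}=t^{-j}L/t^{-i}L$.
The next statement translates the definition of $\Tate(R)$ into ring theory.
It is due to Braunling, Groechenig and Wolfson, and we include a proof for completeness.

\begin{prop}[\cite{operator}, Theorems 1 and 2]\label{dictionary}
Every object of $\Tate(R)$ is a direct summand of $H$, every short exact sequence in $\Tate(R)$ splits, and the endomorphism ring of $H$ is $E$.
Hence $\Hom(H,-)$ is an equivalence of exact categories $\Tate(R)\simeq\cP(E)$.
\end{prop}

\begin{proof}
Given $(X_{i,j})$, put $P_k=X_{k,k+1}$.
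Since $P_k$ is projective, the surjection $\varprojlim_iX_{i,k+1}\to P_k$ has a section.
These sections identify $X_{i,j}$ with $\bigoplus_{i\le k<j}P_k$, compatibly in $i$ and $j$.
Thus $X\cong\prod_{k<0}P_k\oplus\bigoplus_{k\ge0}P_k$, which is a summand of $L\oplus D$.

For the splitting it now suffices to show $\Ext^1(H,H)=0$ in $\Ind\Pro\Mod_R$.
In general, if objects $C_0,C_1,\dots$ of an abelian category $\mathcal C$ satisfy $\Ext^1(C_m,C_n)=0$ for all $m,n$, then $C=\bigoplus C_n$ satisfies $\Ext^1(C,C)=0$ in $\Ind\mathcal C$.
Indeed, it is enough to split each epimorphism $Y\to C_m$ with kernel $C$.
For some $Y_0\to Y$ with $Y_0\in\mathcal C$, the composite $Y_0\to C_m$ is an epimorphism, and its kernel maps into a finite subsum of $C$.
So $Y$ is pushed out from an extension in $\mathcal C$ of $C_m$ by that subsum, and this splits.
The dual statement gives $\Ext^1(L,L)=0$ in $\Pro\Mod_R$, as $L=\prod R$.
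Since $R$ is a summand of $L$, the statement itself then applies to $H=L\oplus R\oplus R\oplus\cdots$.

Finally, an endomorphism of the ind-pro-object $H$ is a continuous linear map that carries each $t^{-j}L$ into some $t^{-j'}L$.
Every $f\in E$ does so, because $f(t^nL)\subset L$ for large $n$ and $t^{-j}L/t^nL$ is finitely generated.
\end{proof}

Base change of Tate vector bundles along $R\to S$ sends $R((t))$ to $S((t))$.
It therefore corresponds to extension of scalars along the homomorphism $E_R\to E_S$ that applies $R\to S$ to matrix entries in the topological basis $(t^i)$.
This homomorphism carries $A_R$ into $A_S$.
It preserves both $t$ and the projection $\pi\in A$ of $H$ onto $L$ along $D$.

\section{Proofs}

In the four lemmas below, $R$ is any commutative ring.

\begin{lemma}\label{swindle}
The spectrum $\KK(A)$ is contractible.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the category of pairs $(V,U)$, consisting of a topological $R$-module and an open submodule, that are isomorphic to $(H^n,L^n)$ for some $n\ge0$.
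Morphisms are the continuous linear maps respecting the submodules.
Since $(H,L)$ has endomorphism ring $A$, this category is equivalent to that of finitely generated free $A$-modules.

Put $\Phi(V,U)=(V',U^{\mathbb N})$, where $V'\subset V^{\mathbb N}$ consists of the sequences with almost all terms in $U$.
We topologize $V'$ so that $U^{\mathbb N}$ is open and has the product topology.
Then
\[
\Phi(H,L)=(L^{\mathbb N}\oplus D^{(\mathbb N)},L^{\mathbb N})\cong(H,L),
\]
because $L$ is a countable product and $D$ a countable sum of copies of $R$.
Letting morphisms act termwise makes $\Phi$ an additive endofunctor of $\mathcal L$.
Splitting off the first term gives $\Phi\cong\mathrm{id}\oplus\Phi$.
Hence the identity of $K_n(A)$ is zero for every $n\in\mathbb Z$.
\end{proof}

\begin{lemma}\label{sequence}
There is a fiber sequence $\KK(R)\to\KK(A)\to\KK(E)$, natural in $R$.
\end{lemma}

\begin{proof}
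Let $Q=A/tA$.
Left multiplication by $t$ gives a free resolution $0\to A\to A\to Q\to0$.
So $Q$ is perfect, and for every complex $N$ of $A$-modules
\begin{equation}\label{rhom}
\RHom_A(Q,N)=\operatorname{fib}(N\xrightarrow{\ \cdot t\ }N).
\end{equation}

By continuity, each $f\in E$ satisfies $ft^n\in A$ for large $n$.
Thus $E=\bigcup_nAt^{-n}$ is flat as a left $A$-module, and
\[
N\otimes_AE=\varinjlim\,(N\xrightarrow{\ \cdot t\ }N\xrightarrow{\ \cdot t\ }\cdots).
\]
Hence the unit $N\to N\otimes_AE$ is a quasi-isomorphism exactly when $t$ acts invertibly on the cohomology of $N$, that is, when $\RHom_A(Q,N)=0$.
This holds for every complex of $E$-modules, and for these the counit $N\otimes_AE\to N$ is then a quasi-isomorphism as well.
So the hypothesis of Theorem \ref{localization} is satisfied.

To compute $Q$, send $f\in A$ to the linear form on $L$ that takes $v$ to the constant term of $f(v)$.
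This maps $A$ onto the continuous dual of $L$, with kernel $\{f\mid f(L)\subset tL\}=tA$.
So $Q$ has the $R$-basis $\epsilon_0,\epsilon_1,\dots$, where $\epsilon_i$ is the coefficient of $t^i$ and $\epsilon_0$ is the class of $1$.
The ring $A$ acts by precomposition, so
\[
\epsilon_0t=0,\qquad\epsilon_{i+1}t=\epsilon_i.
\]
Thus $t$ acts surjectively on $Q$ with kernel $R\epsilon_0$.
By \eqref{rhom}, the map $R\to\RHom_A(Q,Q)$ is a quasi-isomorphism.
It follows that the functor
\[
\Perf(R)\to\Perf(A),\qquad P\mapsto\Cone(P\otimes_RA\xrightarrow{\ 1\otimes(t\cdot)\ }P\otimes_RA),
\]
which sends the generator $R$ to $Q$, is an equivalence onto $\langle Q\rangle$.
Theorem \ref{localization} gives the fiber sequence.
It is natural in $R$, since this functor and $-\otimes_AE$ are defined on bounded complexes of finitely generated projective modules, commute with base change there, and have a composite with values in contractible complexes.
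\end{proof}

For connectedness we need a standard fact about polynomials.

\begin{lemma}\label{polynomial}
Let $g\in R[T]$ be monic with $g(0)=g(1)=0$.
There are a Nisnevich covering $R\to R'$ and $p\in R'[T]$ such that $p^2\equiv p \pmod g$, $p(0)=0$ and $p(1)=1$.
\end{lemma}

\begin{proof}
Write $g=a_1T+\dots+a_nT^n$ with $a_n=1$.
The conditions on $p$ modulo $g$ are finitely many polynomial equations in $n$ coefficients, so they have a universal solution over a finitely presented $R$-algebra $R'$.
Idempotents of a commutative ring lift uniquely modulo a nilpotent ideal.
Applied to $p$, $p(0)$ and $p(1)$, this shows that $R'$ is \'etale over $R$.

Over $R[1/a_i]/(a_1,\dots,a_{i-1})$ we have $g=T^ih$, where $h(0)$ is a unit and $h(1)=0$.
The Chinese remainder theorem gives a solution over this ring, with $p\equiv0\pmod{T^i}$ and $p\equiv1\pmod h$.
Hence $R\to R'$ is a covering.
\end{proof}

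\begin{lemma}\label{local}
Let $M\in\Tate(R)$.
After base change along a Nisnevich covering, $M$ is isomorphic to $e'H$ for an idempotent $e'\in A$.
\end{lemma}

\begin{proof}
Write $M=eH$ with $e\in E$ idempotent, and put
\[
x=e\pi e,\qquad z=x^2-x=-e(1-\pi)e\pi e.
\]
The operator $(1-\pi)e\pi$ kills $D$, and by continuity of $e$ it kills $t^nL$ for large $n$.
So its image is finitely generated, and $zH$ lies in a finitely generated submodule $F\subset H$.
The Cayley--Hamilton theorem for $z|_F$ gives a monic $f\in R[T]$ with $f(z)z=0$.
Thus $g(x)=0$ for $g=(T^2-T)\,f(T^2-T)$.

Pass to the covering of Lemma \ref{polynomial} and put $q=p(x)$, an idempotent.
Writing $p=Tr$ and $1-p=(1-T)s$ with polynomials $r$ and $s$, we find $eq=qe=q$ and
\[
q=e\pi e\,r(x),\qquad e-q=e(1-\pi)e\,s(x).
\]
So the idempotent $q$ factors through $L$, and the idempotent $e-q$ factors through $D$.
Therefore $M=qH\oplus(e-q)H$ is the sum of a retract of $L$ and a retract of $D$.
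These retracts are isomorphic to the images of idempotent endomorphisms $e_+$ of $L$ and $e_-$ of $D$.
Take $e'=e_+\oplus e_-\in A$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Proposition \ref{dictionary} and Lemmas \ref{swindle} and \ref{sequence} give equivalences
\[
\KK(\Tate(S))\simeq\KK(E_S)\simeq\Sigma\KK(S),
\]
natural in the \'etale $R$-algebra $S$.
Hence $\cKT\simeq\Omega^\infty\Sigma\KK(-)$ as pointed presheaves.
Since $\Omega^\infty\Sigma$ preserves limits, Theorem \ref{descent} shows that $\cKT$ is a sheaf.
Moreover $\Omega\cKT\simeq\cK$ as group objects.

The group $\pi_0\cKT(S)$ is generated by the classes of Tate vector bundles over $S$.
By Lemma \ref{local}, each such class comes from $K_0(A_{S'})$ after passing to some covering $S\to S'$, and $K_0(A_{S'})=0$ by Lemma \ref{swindle}.
So $\cKT$ is connected, and Theorem \ref{topos} gives $\cKT\simeq B\Omega\cKT\simeq B\cK$.
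\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{torsors}]
This deduction is the one in \cite{saito}.
By Theorems \ref{main} and \ref{topos}, the space of torsors is $\operatorname{Map}(\Spec R,B\cK)\simeq\cKT(R)$.
Let $\mathfrak D_M$ be the torsor corresponding to the point $[M]$.
The groupoid of isomorphisms of an exact category maps naturally to its $K$-theory space.
Restrict this map to the automorphisms of the base changes of $M$, and sheafify.
The result is a map $B\Aut M\to\cKT\simeq B\cK$ sending the base point to $[M]$, which is an action of $\Aut M$ on the torsor $\mathfrak D_M$.
\end{proof}

\end{document}
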